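# The Gram Matrix and the Hermitian Connection of a Complex Finsler Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Spiro's theorem that the unitary frame bundle of a strongly pseudoconvex complex Finsler manifold has a unique non-linear connection of Hermitian type, and that this connection is isometrically invariant. The bundle is the level set $G=I$ of the Gram matrix of a frame, and the connection is the kernel of $\partial G$. The only properties of the metric that are needed are its homogeneity and the definiteness of its Levi form. The same 1-form $\partial G$ gives the absolute parallelism, the theorem on the isometry group and the structure equations, with no use of Webster's connection.

## 1. Introduction

The aim of this paper is to simplify the proof of the theorem on which Spiro [Sp] bases his solution of the equivalence problem for complex Finsler metrics.

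Let $(M,J)$ be a complex manifold of complex dimension $n$ and $F$ a strongly pseudoconvex complex Finsler metric on it. The frames adapted to $F$ form a subbundle $U_F(M)$, in general not a principal one, of the complex frame bundle $L^{\mathbb C}(M)$. A *non-linear connection* on $U_F(M)$ is a distribution of real dimension $2n$ complementary to the fibers. It is *of Hermitian type* if it is invariant under the complex structure $\hat J$ of $L^{\mathbb C}(M)$. It is *nice* if it is invariant under the right action of the block diagonal group $T^1\times U_{n-1}$. The main theorem is the following.

**Theorem 1.1** ([Sp], Theorems 1.4 and 3.10). *On $U_F(M)$ there is exactly one non-linear connection of Hermitian type. It is nice, and it is preserved by all local biholomorphic isometries.*

The proof in [Sp] chooses an auxiliary linear connection and parametrizes all $\hat J$-invariant connections by their difference from it. It then turns tangency to $U_F(M)$ into a system of equations for this difference, solves the system by identities for the third derivatives of $F^2$, and checks that the solution is equivariant.

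None of these steps is needed here. We write $U_F(M)=\{G=I\}$, where $G(u)$ is the Gram matrix of the frame $u$, and show in a few lines that $\partial G$ is injective on vertical vectors. Existence, uniqueness and invariance all follow from this fact. No auxiliary connection is chosen and no third derivative of $F^2$ is computed.

The paper is arranged as follows. The definitions are in §2 and the proof of Theorem 1.1 is in §3. In §4 we show that $\partial G$ and the tautological form make up an absolute parallelism on $U_F(M)$. This replaces the construction by Webster's connection [We] in [Sp], and it leads to the second theorem in the introduction of that paper.

**Theorem 1.2** ([Sp], Theorem 1.5). *If $M$ is connected, its biholomorphic isometries form a Lie group of dimension at most $n^2+2n$. Equality holds exactly when $F$ is the norm of a Kähler metric that makes $M$ a simply connected complex space form, that is $\mathbb CP^n$, $\mathbb C^n$ or the ball $B^n$ with a standard metric of constant holomorphic sectional curvature.*

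In §5 we obtain the structure equations of [Sp] by differentiating the same form once more. The applications to geodesics and E-manifolds in §6 of [Sp] are not treated.

Several ingredients have earlier sources.

- For Hermitian metrics, the description of the canonical connection as the maximal complex distribution of the unitary frame bundle goes back to Singer [Si]. For Finsler metrics it is stated in §2 of [Sp1], with a reference to a differently numbered version of [Sp] that we have not seen. We do not claim this description as new.
- The form $G^{-1}\partial G$ is the classical expression for a Chern connection. Here it represents Kobayashi's Finsler connection ([Ko]; see also [AP]). The link between that connection and the forms of [Sp] is established in [Sp1], Proposition 3.4, using the results of §5 of [Sp].
- The idea of treating the first vector of the frame before the others is already present in formulae (3.20)–(3.21) of [Sp].

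What we add is the direct argument of Lemma 3.1, and the derivation of the connection, the parallelism and the structure equations from it. No result of the papers just mentioned is used in the proofs.

## 2. Preliminaries

### 2.1 Notation

Each $T_xM$ is regarded as a complex vector space, with $i$ acting as $J$. Let $\varepsilon_0,\dots,\varepsilon_{n-1}$ be the standard basis of $\mathbb C^n$. A *frame* at $x$ is a $\mathbb C$-linear isomorphism $u:\mathbb C^n\to T_xM$, which we identify with the basis $e_\alpha=u\varepsilon_\alpha$. The indices $\alpha,\beta,\gamma,\delta$ run from $0$ to $n-1$, the indices $\rho,\sigma$ run from $1$ to $n-1$, and repeated indices are summed. The conjugate transpose of a matrix $A$ is $A^\dagger$.

The frames form a holomorphic principal $GL_n(\mathbb C)$-bundle $\pi:L=L^{\mathbb C}(M)\to M$. Its vertical spaces $\mathcal V_u=\ker\pi_*$ have complex dimension $n^2$. Its *tautological form* is the holomorphic $\mathbb C^n$-valued 1-form $\theta_u(X)=u^{-1}\pi_*X$. A biholomorphism $f$ between open sets of complex manifolds lifts to the biholomorphism $\hat f(u)=f_*\circ u$ of their frame bundles.

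For a smooth matrix-valued function $\varphi$ on $L$ and $X\in T_uL$,
$$\partial\varphi(X)=\tfrac12\big(d\varphi(X)-i\,d\varphi(\hat JX)\big).\tag{2.1}$$
This is $\mathbb C$-linear in $X$. If $X$ is the initial velocity of a holomorphic curve $u(s)$, it equals $\frac{\partial}{\partial s}\varphi(u(s))|_{s=0}$.

### 2.2 Adapted frames and the Gram matrix

A *complex Finsler metric* is a continuous function $F:TM\to[0,\infty)$, smooth and positive off the zero section, with $F(\lambda v)=|\lambda|F(v)$ for $\lambda\in\mathbb C$. A *biholomorphic isometry* is a biholomorphism whose differential preserves the metrics.

For $a\in T_xM$, let $\partial_a$ and $\bar\partial_a$ be the derivatives $\partial/\partial s$ and $\partial/\partial\bar s$ at $s=0$ along the lines $v+sa$ of $T_xM$. For $v\ne0$, define the Hermitian form
$$h_v(a,b)=\partial_a\bar\partial_bF^2(v).$$
Differentiating $F^2(\lambda v)=\lambda\bar\lambda F^2(v)$ in $v$ gives $(\bar\partial_bF^2)(\lambda v)=\lambda\,\bar\partial_bF^2(v)$. One more differentiation, in $v$ or in $\lambda$, gives the first two of Euler's identities
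$$h_{\lambda v}=h_v,\qquad h_v(v,b)=\bar\partial_bF^2(v),\qquad h_v(v,v)=F^2(v).\tag{2.2}$$
The third follows from the second, since $\bar\partial_vF^2(v)=F^2(v)$.

Let $S_x=\{F=1\}\subset T_xM$ and $v\in S_x$. The maximal complex subspace of $T_vS_x$ is $\mathcal D_v=\{b:\bar\partial_bF^2(v)=0\}$, and the Levi form of $S_x$ is the restriction of $h_v$ to $\mathcal D_v$. The metric is *strongly pseudoconvex* if all these Levi forms are positive definite, which we always assume. By (2.2), $v$ is a unit vector for $h_v$ and $\mathcal D_v$ is its orthogonal complement. Hence $h_v$ is positive definite on all of $T_xM$.

**Definition 2.1.** A frame at $x$ is *adapted* if $e_0\in S_x$ and $e_1,\dots,e_{n-1}$ is a basis of $\mathcal D_{e_0}$ that is unitary for the Levi form. The set of adapted frames is $U=U_F(M)$. The *Gram matrix* of any frame $u\in L$ is the positive definite Hermitian matrix $G(u)$ whose entry in row $\alpha$ and column $\beta$ is
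$$G_{\bar\alpha\beta}(u)=h_{e_0}(e_\beta,e_\alpha).$$

The preceding remarks and the identity $h_{\lambda v}=h_v$ give
$$U=G^{-1}(I),\qquad G(uk)=k^\dagger G(u)\,k\quad\text{whenever }k\varepsilon_0\in\mathbb C\varepsilon_0.\tag{2.3}$$

In particular, let $B$ be the group of upper triangular matrices with positive diagonal. By the Gram–Schmidt process, each orbit $uB$ contains exactly one adapted frame, and this frame depends smoothly on $u$. So $U\simeq L/B$ is a smooth bundle over $M$, with compact connected fiber $GL_n(\mathbb C)/B\simeq U_n$.

## 3. The connection of Hermitian type

### 3.1 The Gram matrix along the fibers

**Lemma 3.1.** *For every $u\in L$, the map $\partial G:\mathcal V_u\to\mathfrak{gl}_n(\mathbb C)$ is an isomorphism.*

*Proof.* The two spaces have the same dimension, so it suffices to prove injectivity. A vertical vector $X$ is the velocity of a line of frames $u(s)=(e_\alpha+sa_\alpha)$. Suppose that $\partial G(X)=0$.

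By (2.2), the first column of $G$ along this line is
$$G_{\bar\alpha0}(u(s))=(\bar\partial_{e_\alpha}F^2)(e_0+sa_0)+\bar s\,(\bar\partial_{a_\alpha}F^2)(e_0+sa_0).$$
Applying $\partial/\partial s$ at $s=0$ gives $h_{e_0}(a_0,e_\alpha)=0$ for all $\alpha$, so $a_0=0$.

The first vector of $u(s)$ is therefore constant, and
$$G_{\bar\alpha\beta}(u(s))=h_{e_0}(e_\beta+sa_\beta,\;e_\alpha+sa_\alpha).$$
Applying $\partial/\partial s$ at $s=0$ gives $h_{e_0}(a_\beta,e_\alpha)=0$ for all $\alpha,\beta$. Hence $X=0$. ∎

### 3.2 Existence, uniqueness and invariance

The following statement contains Theorem 1.1.

**Theorem 3.2.** *The spaces $\mathcal H_u=\ker\partial G_u$, $u\in U$, form the only non-linear connection of Hermitian type on $U$. This connection is nice and is preserved by all local biholomorphic isometries.*

*Proof.* Since $G$ is Hermitian,
$$dG=\partial G+(\partial G)^\dagger.\tag{3.1}$$
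By Lemma 3.1, $dG_u$ maps onto the Hermitian matrices. Thus $T_uU=\ker dG_u$ for $u\in U$.

*Existence.* By Lemma 3.1, the $\mathcal H_u$ form a smooth family of complex subspaces with $T_uL=\mathcal H_u\oplus\mathcal V_u$. By (3.1), $\mathcal H_u\subset T_uU$. So $\mathcal H$ is a connection of Hermitian type on $U$.

*Uniqueness.* If $X$ and $\hat JX$ both lie in $T_uU=\ker dG_u$, then $\partial G(X)=0$ by (2.1). Therefore
$$\mathcal H_u=T_uU\cap\hat J\,T_uU.\tag{3.2}$$
Any connection of Hermitian type is thus contained in $\mathcal H$. It has the same dimension, so it equals $\mathcal H$.

*Invariance.* By (3.2), $\mathcal H$ is preserved by every local biholomorphism of $L$ that preserves $U$. The lifts of local biholomorphic isometries are such maps, since they preserve $G$. By (2.3), so are the right translations by $T^1\times U_{n-1}$. ∎

## 4. The absolute parallelism and the isometry group

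### 4.1 The canonical coframe

Consider on $L$ the matrix-valued $(1,0)$-form
$$\varpi=G^{-1}\partial G.$$
At the points of $U$ it equals $\partial G$. By (3.1), it takes skew-Hermitian values on $TU$.

**Proposition 4.1.**

1. *For every $u\in U$, the map $(\theta,\varpi):T_uU\to\mathbb C^n\oplus\mathfrak u_n$ is an isomorphism. So $(\theta,\varpi)$ defines an absolute parallelism on $U$.*
2. *Let $(M',J',F')$ be a second strongly pseudoconvex Finsler manifold. The diffeomorphisms $\Phi:U\to U'$ with $\Phi^*\theta'=\theta$ and $\Phi^*\varpi'=\varpi$ are precisely the lifts of the biholomorphic isometries $M\to M'$.*

*Proof.* (1) If $\theta(X)=0$, then $X$ is vertical. If also $\varpi(X)=0$, then $X=0$ by Lemma 3.1. Both spaces have real dimension $n^2+2n$.

(2) The lift of a biholomorphic isometry is holomorphic and preserves $\theta$ and $G$. Hence it preserves $\varpi$.

Conversely, suppose that $\Phi^*\theta'=\theta$. Then $\Phi$ and $\Phi^{-1}$ preserve vertical vectors. The fibers are connected, so $\Phi$ covers a diffeomorphism $f:M\to M'$. For $X\in T_uU$,
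$$f_*\big(u\,\theta(X)\big)=f_*\pi_*X=\pi'_*\Phi_*X=\Phi(u)\,\theta(X).$$
Since $\theta$ is onto, $\Phi(u)=f_*\circ u$. It follows that $f_*$ is $\mathbb C$-linear. Every unit vector is the first vector of an adapted frame, so $f_*$ also maps unit vectors to unit vectors. Thus $f$ is a biholomorphic isometry. ∎

Applied to open subsets of $M$ and $M'$, part (2) gives the same correspondence for local isometries.

### 4.2 The isometry group

We use two classical results.

- (A) The automorphisms of an absolute parallelism on a connected manifold form a Lie group, and each orbit map is a diffeomorphism onto a closed submanifold ([Ko1], Ch. I, Theorem 3.2).
- (B) A complete, simply connected Kähler manifold of constant holomorphic sectional curvature is holomorphically isometric to $\mathbb CP^n$, $\mathbb C^n$ or $B^n$ with a standard metric ([KN], Ch. IX, §7).

*Proof of Theorem 1.2.* The manifold $U$ is connected and has dimension $n^2+2n$, so Proposition 4.1 and (A) give the first assertion. The bound is attained by the three models, whose groups are $PU_{n+1}$, $U_n\ltimes\mathbb C^n$ and $PU_{n,1}$.

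Suppose that the bound is attained. Then an orbit in $U$ is open and closed, so the group is transitive on $U$. The isotropy group $K$ of a point $x$ is then diffeomorphic to the fiber of $U$, hence compact, and it is transitive on $S_x$. Being compact, it preserves a Hermitian product on $T_xM$. By transitivity, $F|_{T_xM}$ is a multiple of the corresponding norm.

Thus $F$ is the norm of a Hermitian metric $g$, the bundle $U$ consists of its unitary frames, and $K$ acts on $T_xM$ as the full unitary group. The differential of the fundamental 2-form of $g$ is a 3-form invariant under $-I\in K$, so it vanishes and $g$ is Kähler. By transitivity on $U$, the metric $g$ is complete and has constant holomorphic sectional curvature. By (B), the universal cover of $M$ is one of the three models.

It remains to see that the covering is trivial. For $\mathbb CP^n$ this holds because every automorphism has a fixed point. In the other two cases $\exp_x:T_xM\to M$ is the universal covering, so $\exp_x^{-1}(x)$ is discrete. This set is invariant under the unitary group, and therefore equals $\{0\}$. ∎

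## 5. The structure equations

### 5.1 Notation

Forms are now extended $\mathbb C$-linearly to complex tangent vectors. On $L$, set
$$H_{\bar\alpha\beta\gamma}(u)=\big(\bar\partial_{e_\alpha}\partial_{e_\beta}\partial_{e_\gamma}F^2\big)(e_0),$$
with the directions held fixed during the differentiation. Define $H_{\bar\alpha\beta\bar\gamma}$ and $H_{\bar\alpha\beta\gamma\bar\delta}$ in the same way. Differentiating $h_{\lambda v}=h_v$ in $\lambda$ gives $H_{\bar\alpha\beta0}=H_{\bar\alpha0\beta}=0$. Let $H_\rho$ be the matrix with entries $H_{\bar\alpha\beta\rho}$; its first column is zero. Put $\eta^\rho=\varpi^\rho_0$.

For $A\in\mathfrak{gl}_n(\mathbb C)$, let $Z_A$ be the holomorphic vector field $Z_A\varphi(u)=\frac{\partial}{\partial s}\varphi(u+suA)|_{s=0}$. The chain rule gives $Z_AG=GA+A^\rho_0H_\rho$, so that
$$\varpi(Z_A)=A+A^\rho_0\,G^{-1}H_\rho,\qquad\eta^\rho(Z_A)=A^\rho_0.\tag{5.1}$$
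We write $Z_\rho$ for $Z_A$ when the only non-zero entry of $A$ is $A^\rho_0=1$.

Finally, let $\hat e_\gamma$ be the $(1,0)$-vector fields with $\theta(\hat e_\gamma)=\varepsilon_\gamma$ and $\varpi(\hat e_\gamma)=0$, and let $\hat e_{\bar\gamma}$ be their conjugates. Along $U$ these fields span $\mathcal H\otimes\mathbb C$, so they are tangent to $U$.

### 5.2 The differentials of the coframe

**Theorem 5.1.** *On $U$ one has $\varpi+\varpi^\dagger=0$ and*
$$d\theta^\alpha+\varpi^\alpha_\beta\wedge\theta^\beta=\tfrac12T^\alpha_{\beta\gamma}\,\theta^\beta\wedge\theta^\gamma+H_{\bar\alpha\beta\rho}\,\eta^\rho\wedge\theta^\beta,\tag{5.2}$$
$$\begin{aligned}d\varpi^\alpha_\beta+\varpi^\alpha_\gamma\wedge\varpi^\gamma_\beta={}&R^\alpha_{\beta\gamma\bar\delta}\,\theta^\gamma\wedge\bar\theta^\delta-\hat e_{\bar\gamma}(H_{\bar\alpha\beta\rho})\,\eta^\rho\wedge\bar\theta^\gamma\\&-\hat e_\gamma(H_{\bar\alpha\beta\bar\rho})\,\theta^\gamma\wedge\bar\eta^\rho-Q^\alpha_{\beta\rho\bar\sigma}\,\eta^\rho\wedge\bar\eta^\sigma.\end{aligned}\tag{5.3}$$
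*Here $T^\alpha_{\beta\gamma}=-T^\alpha_{\gamma\beta}$ and $R^\alpha_{\beta\gamma\bar\delta}$ are smooth functions, and*
$$Q^\alpha_{\beta\rho\bar\sigma}=H_{\bar\alpha\beta\rho\bar\sigma}-H_{\bar\alpha\gamma\bar\sigma}H_{\bar\gamma\beta\rho}.$$

*Proof.* The first identity was noted in §4.1. On $L$, put $\tau=d\theta+\varpi\wedge\theta$ and $\kappa=d\varpi+\varpi\wedge\varpi$. Since $\theta$ is holomorphic, $\tau$ has type $(2,0)$. Since $\partial\varpi=-\varpi\wedge\varpi$, the form $\kappa=\bar\partial\varpi$ has type $(1,1)$. Moreover,
$$G\kappa=\bar\partial\partial G-\bar\partial G\wedge G^{-1}\partial G$$
is skew-Hermitian, so $\kappa^\dagger=-\kappa$ at the points of $U$.

The equivariance of $\theta$ gives $\iota_{Z_A}d\theta=-A\theta$. Since $Z_A$ is holomorphic, $\iota_{Z_A}\bar\partial\varpi=-\bar\partial(\varpi(Z_A))$. By (5.1), at a point of $U$ we get
$$\iota_{Z_A}\tau=A^\rho_0\,H_\rho\theta,\qquad\iota_{Z_A}\kappa=A^\rho_0\,\big((\bar\partial G)H_\rho-\bar\partial H_\rho\big).\tag{5.4}$$

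Both contractions vanish when all the $A^\rho_0$ vanish. In that case $\iota_{\bar Z_A}\kappa=0$ as well, because $\kappa^\dagger=-\kappa$. Hence $\tau$ and $\kappa$ involve only $\theta^\gamma$, $\eta^\rho$ and their conjugates. Their coefficients are found by evaluating on $\hat e_\gamma$, $Z_\rho$ and their conjugates.

The values on pairs of horizontal vectors define $T$ and $R$. The first formula in (5.4) then gives (5.2).

Since $\hat e_{\bar\gamma}G=0$, the second formula gives $\kappa(Z_\rho,\hat e_{\bar\gamma})=-\hat e_{\bar\gamma}(H_\rho)$. This is the second term of (5.3), and the third term follows from $\kappa^\dagger=-\kappa$. Finally, at a point of $U$,
$$\bar Z_\sigma H_{\bar\alpha\beta\rho}=H_{\bar\alpha\beta\rho\bar\sigma}+\delta_{\alpha0}H_{\bar\sigma\beta\rho},\qquad\bar Z_\sigma G_{\bar\alpha\gamma}=H_{\bar\alpha\gamma\bar\sigma}+\delta_{\alpha0}\delta_{\sigma\gamma}.$$
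The terms with $\delta_{\alpha0}$ cancel in (5.4), which leaves $\kappa^\alpha_\beta(Z_\rho,\bar Z_\sigma)=-Q^\alpha_{\beta\rho\bar\sigma}$. ∎

**Remark 5.2.** Let $\omega$ be the connection form of $\mathcal H$ in the sense of [Sp]. By (5.1), $\varpi=\omega+\omega^\rho_0H_\rho$ on $U$. So the entries of $\varpi$ are the forms $\varpi^\alpha_\beta$ of [Sp], Theorem 5.8, and $\varpi+\varpi^\dagger=0$ is equation (5.29) there. With $\bar\eta^\rho=-\varpi^0_\rho$ and $H_{\bar0\beta\rho}=\partial_{e_\beta}\partial_{e_\rho}F^2(e_0)$, our (5.2) and (5.3) become its equations (5.33)–(5.40).

The coefficients in (5.2) and (5.3) give all the non-constant structure functions of the parallelism. By Proposition 4.1, the equivalence problem for $F$ is the equivalence problem for this parallelism. Thus the invariants of [Sp] are recovered as these coefficients and their successive derivatives along the parallelism.
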